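\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\dv}{div}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\G}{K_0'}
\newcommand{\CHQ}[1]{\CH({#1})_{\Qq}}
\newcommand{\CHZ}[1]{\CH({#1})_{\Zz\subset\Qq}}
\newcommand{\para}[1]{\medskip\paragraph{\emph{#1}.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of Haution's integrality theorem for the Chern character with values in Chow groups, by comparing a projective variety with its resultant hypersurface. The argument needs neither Adams operations nor alterations. It applies in every codimension and over every field, and thus also proves Haution's integrality conjecture.
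\end{abstract}

\title[Integrality of the Chern character]{Integrality of the Chern character via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The Riemann-Roch theorem of Baum, Fulton and MacPherson \cite{BFM} attaches to every quasi-projective variety $X$, singular or not, homomorphisms
\[
\ch_i\colon \G(X)\to \CH_i(X)_{\Qq}
\]
from the Grothendieck group of coherent sheaves to the rational Chow groups. This paper bounds their denominators in terms of the Todd numbers
\[
\tau_n=\prod_{p\text{ prime}}p^{[n/(p-1)]}.
\]

\begin{maintheorem}
Let $X$ be a variety over any field, and let $x\in\G(X)$ be supported in dimension $\leq d$. Then for every $n\geq0$
\[
\tau_n\cdot\ch_{d-n}(x)\in\operatorname{im}\big(\CH_{d-n}(X)\to\CH_{d-n}(X)_{\Qq}\big).
\]
\end{maintheorem}

The model for this statement is a theorem of Adams in topology \cite{Adams}. The algebraic version was conjectured, one prime $p$ at a time, by Haution \cite{Haution}. His main theorem \cite[Theorem~3.2]{Haution} is its $p$-primary part for $n<p(p-1)$. The proof given there rests on Adams operations in $K$-theory with supports \cite{GS}, on their homological version and its compatibility with push-forwards \cite{Soule}, and on their comparison with localized Chern characters \cite{KR}. A second argument, based on Gabber's theorem on alterations of degree prime to $p$, covers all $n$ when $p$ is not the characteristic \cite[Theorem~4.2]{Haution}. We obtain both results, and the remaining cases, by one induction which uses none of these tools and treats all primes together.

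Much has been learned since \cite{Haution} about the prime equal to the characteristic. Steenrod operations were constructed at that prime (\cite{Primozic}, \cite{AE}), and Bachmann and Hopkins recently established the Hopkins-Morel isomorphism there \cite{BH}; one may expect this to give another, far less elementary, route to the theorem. Resolution of singularities would also imply it, as noted in \cite{Haution}, and there are recent claims in that direction (for instance \cite{Tian}). Nothing below depends on these works.

\medskip
The usual strategy is to dominate $X$ by a local complete intersection, whose Chern character is known. We map \emph{to} such a variety instead. Suppose that $X$ is integral and projective of dimension $d$, over a perfect field. The systems of $d+1$ forms of degree $d+1$ having a common zero on $X$ make up a hypersurface $Y$ in an affine space, so that $\ch[\Oc_Y]=[Y]$. Marking a common zero, we get a vector bundle $I$ over $X$ and a birational morphism $f\colon I\to Y$. This morphism has two properties:
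\begin{enumerate}[(i)]
\item the push-forward $f_*$ is injective on rational Chow groups;
\item above a point of codimension $s\leq d$ in $Y$ lies a point of degree $\leq s+1$.
\end{enumerate}
By (i) we may compute on $Y$. By (ii), lifting back to $I$ a contribution from codimension $s$ costs a factor at most $s+1$, which divides $\tau_s$. The theorem then follows from the relation $\tau_s\tau_{n-s}\mid\tau_n$.

The varieties $I$ and $Y$ are those of the classical theory of resultants and Chow forms \cite[Chapter~3]{GKZ}. Property (ii) is a version of the usual dimension count for multiple points of a generic projection; to include inseparable points we use a result of field theory due to Pickert and Rasala \cite{Rasala}. The proof of (i) uses a special case of Kimura's descent sequence \cite{Kimura}, which we reprove. Projection to a hypersurface has served before as a substitute for resolution of singularities, for instance in \cite{Levine}, and the induction along the topological filtration is patterned on \cite[Theorem~4.2]{Haution}.

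\setcounter{tocdepth}{1}
\tableofcontents

\section{Notations}
\para{Varieties} A \emph{variety} is a quasi-projective scheme over a field $k$. The residue field at a point $y$ is $k(y)$. We write $\CHZ{X}$ for the image of $\CH(X)$ in $\CHQ{X}$.

\para{Todd numbers} For all $a,b\geq0$ we have
\begin{equation}
\label{eq:todd}
\tau_a\tau_b\mid\tau_{a+b}\qquad\text{and}\qquad(a+1)!\mid\tau_a.
\end{equation}
The first relation is clear. The second holds because the exponent of $p$ in $(a+1)!$ is $\sum_{i\geq1}[(a+1)/p^i]<(a+1)/(p-1)$, hence is at most $a/(p-1)$.

\para{Topological filtration} The sheaves supported in dimension $\leq d$ span a subgroup $\G(X)_{(d)}$ of $\G(X)$. It is generated by the classes $[\Oc_W]$ of the integral closed subvarieties of dimension $\leq d$. If $Z$ is integral, and a projective morphism $g\colon Z\to X$ maps it birationally onto $W$, then
\begin{equation}
\label{eq:bir}
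g_*[\Oc_Z]-[\Oc_W]\in\G(X)_{(\dim W-1)}.
\end{equation}
See \cite[Example~15.1.5]{Fulton}.

\para{Chern character} The transformation $\ch=\sum_i\ch_i$ is the one called $\tau$ in \cite[Theorem~18.3]{Fulton}. By that theorem:
\begin{enumerate}[(a)]
\item\label{ch:push} It commutes with projective push-forwards. In particular $\ch_i$ vanishes on $\G(X)_{(i-1)}$.
\item\label{ch:pull} If $u\colon X'\to X$ is a local complete intersection morphism with virtual tangent bundle $T_u$, then $\ch[\Oc_{X'}]=\Td(T_u)\cdot u^*\ch[\Oc_X]$.
\item\label{ch:top} If $X$ is integral of dimension $d$, then $\ch_d[\Oc_X]=[X]$.
\end{enumerate}

\section{The resultant hypersurface}
\label{sect:resultant}
In this section the field $k$ is perfect, and $X\subset\Pp^r$ is an integral closed subvariety of dimension $d$. We set $L=\Oc_X(d+1)$.

Over an algebraically closed field, a subscheme $\Gamma\subset\Pp^r$ of length $\leq d+2$ imposes independent conditions on forms of degree $d+1$. Indeed, in an affine chart containing $\Gamma$, the image in $\Oc(\Gamma)$ of the polynomials of degree $\leq j$ grows strictly with $j$ until it is all of $\Oc(\Gamma)$.

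Let $M$ be the affine space of $(d+1)$-tuples $\sigma=(\sigma_0,\dots,\sigma_d)$ of forms of degree $d+1$ on $\Pp^r$, and let
\[
I=\{(x,\sigma)\in X\times M\mid\sigma(x)=0\}.
\]
The projection $\pi\colon I\to X$ is a vector bundle, namely the kernel of the surjective evaluation map $X\times M\to L^{\oplus(d+1)}$. Thus $I$ is integral of dimension $\dim M-1$, and
\begin{equation}
\label{eq:tdpi}
\Td(T_\pi)=\Big(\sum_{i\geq0}\frac{(-h)^i}{(i+1)!}\Big)^{d+1},\qquad\text{where } h=c_1(\pi^*L).
\end{equation}
The projection $I\to M$ is projective. We denote by $Y$ its image, with the reduced structure, and by $f\colon I\to Y$ the induced morphism.

\begin{proposition}
\label{prop:inj}
The map $f_*\colon\CHQ{I}\to\CHQ{Y}$ is injective.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemm:descent} below, it suffices to show that the two projections $p_1,p_2$ from
\[
J=I\times_YI=\{(x_1,x_2,\sigma)\in X\times X\times M\mid\sigma(x_1)=\sigma(x_2)=0\}
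\]
to $I$ induce the same push-forward on rational Chow groups.

For $\alpha\in\CH(X\times X)$, let $\alpha'\in\CH(J)$ be the intersection of $\alpha\times[M]$ with the $2d+2$ divisors $\sigma_i(x_j)=0$; their order does not matter \cite[\S\S2.3--2.4]{Fulton}. Let $U\subset X\times X$ be the complement of the diagonal. Two distinct points impose independent conditions, so over $U$ these equations define a vector subbundle $J_U\subset U\times M$ of corank $2d+2$, and $\alpha'|_{J_U}$ is the flat pull-back of $\alpha|_U$. By the localization sequence and homotopy invariance \cite[Propositions~1.8 and 1.9]{Fulton}, the group $\CH(J)$ is therefore generated by the classes $\alpha'$ and by the classes supported on $J-J_U$.

On $J-J_U$, which is the diagonal copy of $I$, we have $p_1=p_2$. Next, $p_1$ is the composite of the closed embedding $J\subset\{\sigma(x_1)=0\}=I\times X$ and the projection to $I$. The image of $\alpha'$ in $\CH(I\times X)$ has the form $c_1(L_2)^{d+1}\cdot\beta$, where $L_2$ is the pull-back of $L$ from the factor $X$. Since $\dim X=d$, there are $d+1$ sections of positive powers of $L$ with no common zero on $X$. Hence $c_1(L_2)^{d+1}$ acts as zero on $\CHQ{I\times X}$. So $p_{1*}\alpha'=0$ in $\CHQ{I}$, and by symmetry $p_{2*}\alpha'=0$.
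\end{proof}

\begin{lemma}[cf.\ \cite{Kimura}]
\label{lemm:descent}
Let $f\colon I\to Y$ be any surjective projective morphism of varieties. If $p_{1*}=p_{2*}\colon\CHQ{I\times_YI}\to\CHQ{I}$, then $f_*$ is injective on $\CHQ{I}$.
\end{lemma}
\begin{proof}
We work with cycles with rational coefficients, and write $\sim$ for rational equivalence. For each integral closed $W\subset Y$, choose an integral closed $W'\subset I$ which is generically finite onto $W$. Define a linear map $\rho$ on cycles by $\rho[W]=[W']/\deg(W'/W)$.

Let $V\subset I$ be integral and closed, and let $W=f(V)$. Choose an integral closed $V'\subset V\times_WW'$ which is generically finite onto $V$, say of degree $e$. Then $p_2(V')=W'$, so the cycle $p_{2*}[V']$ is a (possibly zero) multiple of $[W']$, and is fixed by $\rho f_*$. Thus
\[
e[V]=p_{1*}[V']\sim p_{2*}[V']=\rho f_*p_{2*}[V']=\rho f_*p_{1*}[V']=e\cdot\rho f_*[V].
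\]
It follows that $\rho f_*\gamma\sim\gamma$ for every cycle $\gamma$ on $I$. In particular, for any $W$ and any $u\in k(W)^\times$, we get from \cite[Proposition~1.4]{Fulton}
\[
\deg(W'/W)\cdot\rho(\dv_Wu)=\rho f_*(\dv_{W'}u)\sim0.
\]
So $\rho$ respects rational equivalence, and induces a left inverse of $f_*$.
\end{proof}

For the next proof we recall a fact from field theory. If $K'/K$ is a finite field extension and $\Omega$ is an algebraic closure of $K$, then the $\Omega$-algebra $K'\otimes_K\Omega$ is a product of truncated polynomial algebras $\Omega[t_1,\dots,t_l]/(t_1^{q_1},\dots,t_l^{q_l})$. The purely inseparable case is \cite[Theorem~3]{Rasala}, and the general case follows by first splitting the separable closure of $K$ in $K'$ (see also \cite[\S4]{RS}).

\begin{proposition}
\label{prop:degree}
Let $y\in Y$ be a point of codimension $c\leq d+1$ in $M$, and $z$ a closed point of the fiber $f^{-1}(y)$. Then $[k(z):k(y)]\leq c$.
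\end{proposition}
\begin{proof}
Let $S$ be the smooth locus of the reduced closure of $\pi(z)$ in $X$. It contains $\pi(z)$ because $k$ is perfect. Let $\Omega$ be an algebraic closure of $k(y)$. Then $\Gamma=\Spec(k(z)\otimes_{k(y)}\Omega)$ is a closed subscheme of $S_\Omega$, on which the tuple of forms $y\in M(\Omega)$ vanishes.

Assume that $[k(z):k(y)]>c$. A product of truncated polynomial $k$-algebras has quotients of every smaller dimension, since its residue fields are all equal to $k$. By the fact just recalled, there is therefore a $k$-algebra $A$ of dimension $c+1$, together with a closed embedding $u_0\colon\Spec(A\otimes_k\Omega)\to\Gamma\subset S_\Omega$.

Let $H$ be the $k$-scheme of morphisms $u\colon\Spec A\to S$. It is a Weil restriction of $S_A$, hence is smooth of finite type \cite[\S7.6]{BLR}. Its tangent space at $u$ is $H^0(u^*T_S)$, so
\[
\dim H=(c+1)\dim S\leq(c+1)d.
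\]
The rule $(u,\sigma)\mapsto u^*\sigma$ is a morphism from the trivial bundle $H\times M$ to a vector bundle of rank $(c+1)(d+1)$ over $H$. Let $H'\subset H$ be the open subscheme where it is surjective. Since $c+1\leq d+2$, we have $u_0\in H'(\Omega)$. The kernel over $H'$ is a vector bundle whose total space has dimension at most
\[
(c+1)d+\dim M-(c+1)(d+1)=\dim M-c-1.
\]
Its image in $M$ contains $y$, whose closure has dimension $\dim M-c$. This is a contradiction.
\end{proof}

\begin{corollary}
\label{cor:hyp}
The variety $Y$ is a hypersurface in $M$, the morphism $f$ is birational, and $\ch[\Oc_Y]=[Y]$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:inj} gives $f_*[I]\neq0$, so $\dim Y=\dim I=\dim M-1$. Proposition~\ref{prop:degree} with $c=1$ shows that $f$ has degree one. A hypersurface in an affine space has trivial virtual tangent bundle, so the last claim follows from \eqref{ch:pull} applied to $Y\to\Spec k$.
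\end{proof}

\begin{corollary}
\label{cor:lift}
Let $W\subset Y$ be an integral closed subvariety of codimension $s\leq d$. There is an integral variety $Z$ and a projective morphism $g\colon Z\to Y$, birational onto $W$, such that
\[
\tau_s\cdot g_*\CH(Z)\subset f_*\CH(I).
\]
\end{corollary}
\begin{proof}
Let $y$ be the generic point of $W$, and $z$ a closed point of $f^{-1}(y)\subset X_{k(y)}$. Its degree $m$ is at most $s+1$ by Proposition~\ref{prop:degree}, so $m\mid\tau_s$ by \eqref{eq:todd}. The point $z$ defines a morphism $\Spec k(y)\to Y\times\Hilb^m(X)$. Let $Z$ be the reduced closure of its image. The projection $g\colon Z\to Y$ is projective, and birational onto $W$.

The universal subscheme pulls back to a closed subscheme $Z'\subset X\times Z$, and $q\colon Z'\to Z$ is finite and flat of degree $m$, with generic fiber $\Spec k(z)$. By flatness $Z'$ is integral. Its generic point maps to $z\in I$ under $Z'\to X\times Y$, so we obtain a projective morphism $g'\colon Z'\to I$ with $fg'=gq$. For $\beta\in\CH(Z)$ we then have, by \cite[Example~1.7.4]{Fulton},
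\[
m\cdot g_*\beta=g_*q_*q^*\beta=f_*(g'_*q^*\beta).\qedhere
\]
\end{proof}

\section{Integrality in arbitrary codimension}

\begin{theorem}
\label{th:main}
Let $X$ be a variety over any field $k$. For all integers $d$ and $n\geq0$, and all $x\in\G(X)_{(d)}$, we have
\[
\tau_n\cdot\ch_{d-n}(x)\in\CHZ{X}.
\]
\end{theorem}
\begin{proof}
The group $\G(X)_{(d)}$ is generated by structure sheaves of integral subvarieties of dimension $\leq d$, and $\tau_j\mid\tau_n$ for $j\leq n$. In view of \eqref{ch:push}, it is thus enough to prove, for every $n$ and every integral variety $X$, that
\begin{equation}
\label{eq:goal}
\tau_n\cdot\ch_{\dim X-n}[\Oc_X]\in\CHZ{X}.
\end{equation}
By \eqref{ch:pull} this assertion passes to dense open subvarieties, so it need only be checked when $X$ is projective. By Lemma~\ref{lemm:perfect} below, we may assume that $k$ is perfect.

We prove \eqref{eq:goal} by induction on $n$, for all integral varieties over $k$ simultaneously. The case $n=0$ is \eqref{ch:top}. Let $X$ be integral and projective of dimension $d$. We may assume that $0<n\leq d$. We use the notations of Section~\ref{sect:resultant}, and set $D=\dim I=\dim Y$.

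Since $f$ is birational, $f_*[\Oc_I]-[\Oc_Y]$ lies in $\G(Y)_{(D-1)}$. Applying \eqref{eq:bir} successively in codimensions $1,\dots,n$, we can write
\[
f_*[\Oc_I]=[\Oc_Y]+\sum_i\lambda_i\cdot g_{i*}[\Oc_{Z_i}]\mod\G(Y)_{(D-n-1)},
\]
where $\lambda_i\in\Zz$, and $g_i\colon Z_i\to Y$ is given by Corollary~\ref{cor:lift} for a subvariety of codimension $s_i$, with $1\leq s_i\leq n$. We have $\ch_{D-n}[\Oc_Y]=0$ by Corollary~\ref{cor:hyp}, hence
\[
f_*\ch_{D-n}[\Oc_I]=\sum_i\lambda_i\cdot g_{i*}\ch_{D-n}[\Oc_{Z_i}].
\]
As $\dim Z_i=D-s_i$, the induction hypothesis gives $\tau_{n-s_i}\cdot\ch_{D-n}[\Oc_{Z_i}]\in\CHZ{Z_i}$. Since $\tau_{s_i}\tau_{n-s_i}\mid\tau_n$, Corollary~\ref{cor:lift} shows that $\tau_n$ times the right-hand side lies in $f_*(\CHZ{I})$. By Proposition~\ref{prop:inj}, we conclude that
\begin{equation}
\label{eq:I}
\tau_n\cdot\ch_{D-n}[\Oc_I]\in\CHZ{I}.
\end{equation}

It remains to pass from $I$ to $X$. By \eqref{eq:tdpi} and \eqref{eq:todd}, we have $\Td(T_\pi)=1+\sum_{j\geq1}a_jh^j$ with $\tau_ja_j\in\Zz$. So \eqref{ch:pull} reads
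\[
\pi^*\ch_{d-n}[\Oc_X]=\ch_{D-n}[\Oc_I]-\sum_{j=1}^na_jh^j\cdot\pi^*\ch_{d-(n-j)}[\Oc_X].
\]
After multiplication by $\tau_n$, each term on the right lies in $\CHZ{I}$, by \eqref{eq:I}, the induction hypothesis and \eqref{eq:todd}. Since $\pi^*\colon\CH(X)\to\CH(I)$ is an isomorphism \cite[Theorem~3.3]{Fulton}, this proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}
\label{lemm:perfect}
If \eqref{eq:goal} holds for all integral varieties over the prime field $F$ of $k$, then it holds for every integral projective variety $X$ over $k$.
\end{lemma}
\begin{proof}
Choose a finitely generated $F$-subalgebra $R\subset k$ and a closed subscheme $\Xc\subset\Pp^r_R$ such that $\Xc\otimes_Rk=X$. After inverting a nonzero element of $R$, we may assume that $\Xc$ is flat over $R$, and that $\Spec R$ is smooth over $F$ with trivial tangent bundle, say of dimension $b$. Then $\Xc$ is an integral variety over $F$, of dimension $\dim X+b$. Restriction to the generic fiber, followed by extension of scalars, gives homomorphisms $\CH_{i+b}(\Xc)\to\CH_i(X)$. It suffices to see that, with rational coefficients, they send $\ch[\Oc_{\Xc}]$ to $\ch[\Oc_X]$.

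Let $E_\bullet$ be a finite locally free resolution of $\Oc_{\Xc}$ on $\Pp^r_R$. By \cite[Theorem~18.3, (3)]{Fulton}, the class $\ch[\Oc_{\Xc}]$ is the product of $\Td(T_{\Pp^r})$ with the localized Chern character of $E_\bullet$ evaluated on $[\Pp^r_R]$. Since $k$ is flat over $R$, the complex $E_\bullet\otimes_Rk$ resolves $\Oc_X$, and computes $\ch[\Oc_X]$ in the same way. The localized Chern character is defined by the graph construction \cite[\S18.1]{Fulton}, whose steps (closure, intersection with a divisor, Chern classes, proper push-forward) commute with passage to the generic fiber and with extension of scalars. The claim follows.
\end{proof}

Localizing Theorem~\ref{th:main} at a prime $p$, we find that $p^{[n/(p-1)]}\cdot\ch_{d-n}(x)$ comes from $\CH_{d-n}(X)\otimes\Zz_{(p)}$. In the terminology of \cite{Haution}, this is the following statement, which contains Theorems~3.2 and 4.2 and the Conjecture of that paper.

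\begin{corollary}
Over any field, $p$-integrality holds in codimension $\leq c$ for every prime $p$ and every $c$.
\end{corollary}

\begin{remark}
Consequently the operations $T_i$ of \cite[Section~5]{Haution} exist for all $i$, in any characteristic. Also, taking the degree of $\ch_0$, we see that a projective variety $X$ carries a zero-cycle of degree $\tau_{\dim X}\cdot\chi(X,\mathcal{F})$ for every coherent sheaf $\mathcal{F}$.
\end{remark}

\begin{remark}
The appendix of \cite{Haution} explains a variant of the case $n<p(p-1)$ for schemes over a regular base. Our argument uses a base field, and we make no claim about that variant.
\end{remark}

\begin{thebibliography}{GKZ94}

\bibitem[Ada61]{Adams}
John~F. Adams.
\newblock On {C}hern characters and the structure of the unitary group.
\newblock {\em Proc. Cambridge Philos. Soc.}, 57:189--199, 1961.

\bibitem[AE25]{AE}
Toni Annala and Elden Elmanto.
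\newblock Motivic {S}teenrod operations at the characteristic via infinite ramification.
\newblock {\em preprint}, 2025. \texttt{arXiv:2506.05585}.

\bibitem[BFM75]{BFM}
Paul Baum, William Fulton, and Robert MacPherson.
\newblock Riemann-{R}och for singular varieties.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (45):101--145, 1975.

\bibitem[BH26]{BH}
Tom Bachmann and Michael~J. Hopkins.
\newblock Motivic {E}ilenberg--{M}ac {L}ane spaces at the characteristic.
\newblock {\em preprint}, 2026. \texttt{arXiv:2611.02320}.

\bibitem[BLR90]{BLR}
Siegfried Bosch, Werner L\"utkebohmert, and Michel Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer-Verlag, Berlin, 1990.

\bibitem[Ful98]{Fulton}
William Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

\bibitem[GKZ94]{GKZ}
Israel~M. Gelfand, Mikhail~M. Kapranov, and Andrei~V. Zelevinsky.
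\newblock {\em Discriminants, resultants, and multidimensional determinants}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem[GS87]{GS}
Henri Gillet and Christophe Soul\'e.
\newblock Intersection theory using {A}dams operations.
\newblock {\em Invent. Math.}, 90(2):243--277, 1987.

\bibitem[Hau11]{Haution}
Olivier Haution.
\newblock Integrality of the {C}hern character in small codimension.
\newblock 2011. \texttt{arXiv:1103.4084}.

\bibitem[Kim92]{Kimura}
Shun-ichi Kimura.
\newblock Fractional intersection and bivariant theory.
\newblock {\em Comm. Algebra}, 20(1):285--302, 1992.

\bibitem[KR00]{KR}
Kazuhiko Kurano and Paul~C. Roberts.
\newblock Adams operations, localized {C}hern characters, and the positivity of {D}utta multiplicity in characteristic $0$.
\newblock {\em Trans. Amer. Math. Soc.}, 352(7):3103--3116, 2000.

\bibitem[Lev08]{Levine}
Marc Levine.
\newblock The homotopy coniveau tower.
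\newblock {\em J. Topol.}, 1(1):217--267, 2008.

\bibitem[Pri20]{Primozic}
Eric Primozic.
\newblock Motivic {S}teenrod operations in characteristic $p$.
\newblock {\em Forum Math. Sigma}, 8:e52, 2020.

\bibitem[Ras71]{Rasala}
Richard Rasala.
\newblock Inseparable splitting theory.
\newblock {\em Trans. Amer. Math. Soc.}, 162:411--448, 1971.

\bibitem[RS19]{RS}
Zinovy Reichstein and Abhishek~Kumar Shukla.
\newblock Essential dimension of inseparable field extensions.
\newblock {\em Algebra Number Theory}, 13(2):513--530, 2019.

\bibitem[Sou85]{Soule}
Christophe Soul\'e.
\newblock Op\'erations en {$K$}-th\'eorie alg\'ebrique.
\newblock {\em Canad. J. Math.}, 37(3):488--550, 1985.

\bibitem[Tia26]{Tian}
Chenxiao Tian.
\newblock Resolution of singularities in positive characteristic: {F}robenius-{H}asse towers and exceptional-history descent.
\newblock {\em preprint}, 2026. \texttt{arXiv:2608.20066}.

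\end{thebibliography}

\end{document}
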